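\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title[Configuration Spaces of Trees with Loops via Excision]{The Homology of Configuration Spaces of Trees with Loops via Excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chettih and L\"utgehetmann proved that the ordered configuration spaces of a tree with loops have torsion-free homology, generated by products of basic classes. We give a short proof whose only tools are excision, the K\"unneth theorem and the long exact sequence of a pair. The idea is to show inductively that the homology for a rooted tree with loops is a direct sum of zeroth homology groups, each multiplied by a fixed class.
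\end{abstract}

\maketitle

\section{Introduction}

Given a space $X$ and a finite set $S$ of labels, let $\Conf_S(X)\subset X^S$ be the space of injective maps $S\to X$. Its points are configurations of labeled particles in $X$. For $S=\mathbf n=\{1,\dots,n\}$ we denote it by $\Conf_n(X)$. This paper concerns the integral homology of these spaces when $X$ is a graph.

This homology is usually approached through the cube complexes of Abrams \cite{Abrams} and \'Swi\k{a}tkowski \cite{Swiat}, or through the algebraic form of the latter due to An, Drummond-Cole and Knudsen \cite{ADK}. For unordered particles, An and Kim found explicit bases in the case of trees with loops \cite{AnKim}, while An showed that torsion of every order occurs for general graphs \cite{An}. For ordered particles the homology is conjectured to be torsion-free for all graphs, see \cite{CL,HKW}. Chettih and L\"utgehetmann established this for the following class.

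\begin{definition}
A \emph{tree with loops} is a connected finite graph with at least one edge that is obtained from a tree by attaching loops to its vertices. In particular, this covers all iterated wedges, formed at vertices, of star graphs and one-vertex circles.
\end{definition}

\begin{definition}
Let $\HH$ be the tree with two trivalent vertices and four leaves. A \emph{basic class} is an element of $H_0$ or $H_1$ of a configuration space of a star graph, of $\HH$, of the circle or of the interval. A \emph{product of basic classes} in $X$ is the image of a cross product of basic classes of graphs $G_1,\dots,G_k$, with disjoint sets of labels, under an embedding $G_1\sqcup\dots\sqcup G_k\hookrightarrow X$.
\end{definition}

\begin{thmA}[Chettih--L\"utgehetmann \cite{CL}]\label{thm:trees}
For every tree with loops $G$ and all $n,q\ge0$, the group $H_q(\Conf_n(G);\Int)$ is free abelian, and products of basic classes generate it.
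\end{thmA}

The only earlier proof we know of is the one in \cite{CL}. It introduces configuration spaces with sinks, builds a cube complex for them, and chooses compatible spanning trees in these complexes. It then determines the first page of a Mayer--Vietoris spectral sequence and controls its higher differentials.

We replace these steps by a stronger induction hypothesis. For a rooted tree with loops $T$, we show that the homology of the configuration spaces is a direct sum of \emph{blocks}. A block consists of all products of one fixed class with the \emph{zeroth} homology of the configuration spaces of a connected neighborhood of the root. Torsion-freeness is then automatic. The hypothesis also propagates easily: when a vertex is added, the connecting map of the resulting exact sequence is a direct sum of maps between zeroth homology groups. Their cokernels are again zeroth homology groups, and their kernels are free modules under the addition of particles at the root. Both yield blocks.

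Generation by products comes down to degree one, where we reprove a second result of \cite{CL} in half a page.

\begin{thmA}[{\cite[Theorem B, first part]{CL}}]\label{thm:first}
For every finite graph $G$, possibly with finitely many points deleted, products of basic classes generate $H_1(\Conf_n(G);\Int)$.
\end{thmA}

Several ingredients have precedents. Our exact sequence is the ordered form of the vertex explosion sequence of \cite{ADK}; see \cite[Section 3.2]{HKW} for ordered versions derived from the \'Swi\k{a}tkowski complex. The module structure given by adding particles at a leaf is studied in \cite{Waw,HKW}. Lemma~\ref{lem:kernel} is a variant of the classical fact that submodules of free modules over a free algebra over a field are free \cite{Cohn}, and it does the work of the bases in \cite[Section 3.1]{CL}. From \cite{CL} we also take the plan of adding one vertex at a time, and the observation that $\HH$-classes and circle classes arise from kernels of maps on $H_0$. What is new here is the induction on block decompositions. We use no result from these papers.

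Section~\ref{sec:constructions} sets up products and the exact sequence. Theorem~\ref{thm:trees} is proved in Section~\ref{sec:trees}. Theorem~\ref{thm:first} is proved in Section~\ref{sec:general}, which depends only on Section~\ref{sec:constructions}.

\section{Product and excision constructions}\label{sec:constructions}

From now on a \emph{graph} is a finite graph without isolated vertices from which finitely many points may have been deleted. A connected open subset of a graph is again a graph. A vertex is \emph{essential} if its valence is at least three. Homology is singular homology with integer coefficients, and $n$ is fixed.

\subsection{Products of classes}
We treat all sets of labels at once by putting
\[
  \cH_q(X)=\bigoplus_{S\subset\mathbf n}H_q(\Conf_S(X)),\qquad \cH(X)=\bigoplus_{q\ge0}\cH_q(X),
\]
and likewise for pairs of spaces. All groups below are graded by the label set $S$ and the degree $q$, and all elements we choose are homogeneous. Tensor products only combine disjoint label sets:
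\[
  (M\otimes N)_S=\bigoplus_{S=S'\sqcup S''}M_{S'}\otimes N_{S''}.
\]
For a class $z$ we write $\gen z$ for a copy of $\Int$ with the label set and degree of $z$.

If $X_1$ and $X_2$ are disjoint subspaces of $X$, then the cross product followed by the union of configurations gives a product
\[
  \cH(X_1)\otimes\cH(X_2)\to\cH(X),
\]
which is associative and graded commutative. Suppose that $X$ is the topological disjoint union of $X_1$ and $X_2$. By the K\"unneth theorem, the product is then an isomorphism in degrees $0$ and $1$, and in all degrees if $\cH(X_1)$ is free abelian.

Let $P(X)\subset\cH(X)$ be the subgroup generated by products of basic classes, including the empty product $1$. For disjoint subspaces we have $P(X_1)P(X_2)\subset P(X_1\cup X_2)$. If $X$ is a graph then $\cH_0(X)\subset P(X)$, because after a small perturbation the particles of a configuration lie in disjoint intervals.

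\subsection{An exact sequence for configuration spaces}
Let $v$ be a point of a graph $X$. Let $D$ be the graded group with $D_{\{i\}}=H_1(X,X-v)$ for each $i\in\mathbf n$, and $D_S=0$ if $|S|\ne1$. It is free abelian and depends only on a neighborhood of $v$.

Since singular chains have compact support, $\cH(X-v)$ is the direct limit of the groups $\cH(X-B)$ over the small open balls $B$ around $v$. Moreover $H_1(X,X-v)=H_1(B,B-v)$. So we can multiply elements of $D$ with classes of $X-v$.

\begin{lem}\label{lem:excision}
The product $D\otimes\cH(X-v)\to\cH(X,X-v)$ is an isomorphism.
\end{lem}
\begin{proof}
Choose a path metric in which the open unit ball $B$ around $v$ consists of arms of length one that meet only in $v$. For $i\in S$, let $U_i\subset\Conf_S(X)$ be the open set where particle $i$ lies in $B$ and is strictly closer to $v$ than every other particle. The $U_i$ are disjoint and cover all configurations in which $v$ is occupied. With $U_i'=U_i\cap\Conf_S(X-v)$, excision gives
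\[
  H_*\bigl(\Conf_S(X),\Conf_S(X-v)\bigr)\cong\bigoplus_{i\in S}H_*(U_i,U_i').
\]
For $c\in\Conf_{S-i}(X-v)$ let $r(c)>0$ be the minimum of $1$ and the distances of its particles from $v$. Adding particle $i$ at the rescaled point $r(c)\,b$ defines a homeomorphism
\[
  (B,B-v)\times\Conf_{S-i}(X-v)\to(U_i,U_i'),\qquad (b,c)\mapsto c\cup\{r(c)\,b\}.
\]
As $H_*(B,B-v)$ is free and concentrated in degree one, the K\"unneth theorem gives an isomorphism between the groups in the statement. It agrees with the product: on a compact set of configurations $c$ we have $r(c)\ge\varepsilon>0$, and the factor $r(c)$ can be deformed linearly to $\varepsilon$.
\end{proof}

The long exact sequence of the pair therefore reads
\begin{equation}\label{eq:les}
  \cdots\to D\otimes\cH_q(X-v)\xrightarrow{\partial}\cH_q(X-v)\to\cH_q(X)
  \xrightarrow{\delta}D\otimes\cH_{q-1}(X-v)\to\cdots
\end{equation}
and ends with a surjection $\cH_0(X-v)\to\cH_0(X)$.

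We will never need a formula for $\partial$, only the following \emph{naturality}. Let $X'\subset X$ be a graph containing a neighborhood of $v$, and let $z\in\cH(X-X')$. Then right multiplication by $z$ maps the sequence \eqref{eq:les} of $X'$ to that of $X$, sending $d\otimes c$ to $d\otimes cz$. Indeed, multiplication by a cycle is a map of pairs of chain complexes, and the product is associative. The case $z=1$ is naturality for inclusions.

\section{Configurations in trees with loops}\label{sec:trees}

A \emph{rooted tree with loops} $T$ is obtained from a tree with loops by deleting a vertex of valence one, the \emph{root}. The open edge leading to the root is the \emph{root edge}. A \emph{tip} is an open subinterval of the root edge that has the root as an endpoint. Every compact subset of $T$ misses some tip. The statement we carry through the induction is the existence of the following structure.

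\begin{definition}\label{def:block}
A \emph{block} of $T$ is a pair $(Y,z)$, where $Y\subset T$ is a connected open set containing a tip and $z\in P(T-Y)$. A \emph{block decomposition} of $T$ is a family of blocks $(Y_\alpha,z_\alpha)$ such that the product map
\[
  \bigoplus_\alpha\cH_0(Y_\alpha)\otimes\gen{z_\alpha}\to\cH(T)
\]
is an isomorphism.
\end{definition}

If $T$ has a block decomposition, then $\cH(T)$ is free abelian.

\subsection{Adding particles at the root}
Let $A$ be the free abelian group on the words in $\mathbf n$ without repeated letters, graded by the set of letters. Concatenation defines a multiplication $A\otimes A\to A$. Reading off the particles, starting from the root, identifies $\cH(E)=\cH_0(E)$ with $A$ for every tip $E$.

Let $Y\subset T$ be an open set containing a tip. Then $\cH(Y)$ is an $A$-module: a class is supported away from some tip $E$, and we multiply it by $\cH_0(E)=A$. By naturality, the maps in the sequence \eqref{eq:les} of $Y$ are $A$-linear. We call an $A$-module \emph{free} if it has the form $A\otimes W$ for a graded free abelian group $W$, and we call a homogeneous basis of $W$ an \emph{$A$-basis}.

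\begin{lem}\label{lem:kernel}
The kernel of a homogeneous, label-preserving $A$-linear map between free $A$-modules is free.
\end{lem}
\begin{proof}
Let $f\colon F\to F'$ be the map and $N$ its kernel, and write $F=A\otimes W$. Let $V\subset A$ be spanned by the one-letter words, so that $A=\bigoplus_k V^{\otimes k}$. Splitting off the first letter gives $F=W\oplus(V\otimes F)$, and similarly $V\otimes F'\subset F'$. On $V\otimes F$ the map $f$ equals $\mathrm{id}\otimes f$, so
\[
  N\cap(V\otimes F)=V\otimes N.
\]
Hence $N/(V\otimes N)$ embeds in $W$ and is free abelian. It follows that $N=W'\oplus(V\otimes N)$ for a graded free abelian subgroup $W'$. Substitute this equation into itself repeatedly. Since $V^{\otimes(n+1)}=0$, we obtain $N=\bigoplus_kV^{\otimes k}\otimes W'=A\otimes W'$.
\end{proof}

\subsection{The exact sequence for the induction step}\label{sec:step}
Let $X$ be a tree with loops, rooted or not. In the rooted case let $v$ be the vertex of $X$ on the root edge; otherwise let $v$ be any vertex. The components of $X-v$ are of two kinds:
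\begin{itemize}
  \item open intervals, namely the loops at $v$ and the root edge, if there is one;
  \item trees with loops $T_1,\dots,T_k$ rooted at $v$, where $k\ge0$. Each of them has fewer vertices than $X$.
\end{itemize}

Assume that block decompositions of $T_1,\dots,T_k$ are given. Let $\alpha$ run over the ways of choosing one block $(Y_j,z_j)$ from each decomposition so that the $z_j$ have disjoint label sets. Let $X_\alpha$ be the union of $v$, the open intervals and $Y_1,\dots,Y_k$, and put
\[
  z_\alpha=z_1\cdots z_k\in P(X-X_\alpha).
\]
Then $X_\alpha$ is a connected open neighborhood of $v$. (For $k=0$ there is a single $\alpha$, with $X_\alpha=X$ and $z_\alpha=1$.) The sequence \eqref{eq:les} of $X_\alpha$ ends with
\begin{equation}\label{eq:low}
  \cH_1(X_\alpha)\xrightarrow{\delta_\alpha}D\otimes\cH_0(X_\alpha-v)
  \xrightarrow{\partial_\alpha}\cH_0(X_\alpha-v)\to\cH_0(X_\alpha)\to0.
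\end{equation}
Put $N_\alpha=\ker\partial_\alpha=\delta_\alpha(\cH_1(X_\alpha))$.

\begin{prop}\label{prop:step}
There is a short exact sequence
\begin{equation}\label{eq:ses}
  0\to\bigoplus_\alpha\cH_0(X_\alpha)\otimes\gen{z_\alpha}\to\cH(X)
  \xrightarrow{\delta}\bigoplus_\alpha N_\alpha\otimes\gen{z_\alpha}\to0.
\end{equation}
The first map is the product, and $\delta(cz_\alpha)=\delta_\alpha(c)\otimes z_\alpha$ for all $c\in\cH_1(X_\alpha)$.
\end{prop}
\begin{proof}
An open interval has $\cH=\cH_0$, and each $\cH(T_j)$ is free abelian. By the K\"unneth theorem and the given block decompositions, the product is therefore an isomorphism
\[
  \bigoplus_\alpha\cH_0(X_\alpha-v)\otimes\gen{z_\alpha}\xrightarrow{\ \cong\ }\cH(X-v).
\]
By naturality, this identifies $\partial\colon D\otimes\cH(X-v)\to\cH(X-v)$ with the direct sum of the maps $\partial_\alpha\otimes\mathrm{id}_{\gen{z_\alpha}}$. By \eqref{eq:low}, the sequence $0\to\coker\partial\to\cH(X)\to\ker\partial\to0$ extracted from \eqref{eq:les} thus becomes \eqref{eq:ses}. The descriptions of the two maps also follow from naturality.
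\end{proof}

\subsection{The existence of block decompositions}

\begin{prop}\label{prop:blocks}
Every rooted tree with loops $X$ has a block decomposition.
\end{prop}
\begin{proof}
We use induction on the number of vertices. The trees $T_1,\dots,T_k$ of Section~\ref{sec:step} have block decompositions by the induction hypothesis (if $X$ has only one vertex, then $k=0$). So Proposition~\ref{prop:step} applies. The pairs $(X_\alpha,z_\alpha)$ are blocks of $X$, and they account for the left-hand term of \eqref{eq:ses}. It remains to account for the right-hand term.

The root edge $e$ is a component of $X_\alpha-v$, so
\[
  \cH_0(X_\alpha-v)=A\otimes\cH_0(X_\alpha-v-e).
\]
Thus $\partial_\alpha$ is a map between free $A$-modules, and $N_\alpha$ is free by Lemma~\ref{lem:kernel}. Choose classes $c_{\alpha\beta}\in\cH_1(X_\alpha)$ whose images under $\delta_\alpha$ form an $A$-basis of $N_\alpha$.

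By Theorem~\ref{thm:first}, each $c_{\alpha\beta}$ is a finite sum of products of basic classes in $X_\alpha$. The graphs carrying these classes are compact, so $c_{\alpha\beta}$ comes from $P(X_\alpha-E_{\alpha\beta})$ for some tip $E_{\alpha\beta}$. Hence $(E_{\alpha\beta},c_{\alpha\beta}z_\alpha)$ is a block of $X$. For $a\in\cH_0(E_{\alpha\beta})=A$ we have
\[
  \delta(a\,c_{\alpha\beta}z_\alpha)=a\,\delta_\alpha(c_{\alpha\beta})\otimes z_\alpha .
\]
Consequently the composite
\[
  \bigoplus_{\alpha,\beta}\cH_0(E_{\alpha\beta})\otimes\gen{c_{\alpha\beta}z_\alpha}
  \to\cH(X)\xrightarrow{\delta}\bigoplus_\alpha N_\alpha\otimes\gen{z_\alpha}
\]
is an isomorphism. This splits \eqref{eq:ses}, so the blocks $(X_\alpha,z_\alpha)$ and $(E_{\alpha\beta},c_{\alpha\beta}z_\alpha)$ together form a block decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Proposition~\ref{prop:blocks}, we may apply Proposition~\ref{prop:step} to $X=G$ and any vertex $v$. Both outer terms of \eqref{eq:ses} are free abelian, since $N_\alpha$ is a subgroup of $D\otimes\cH_0(X_\alpha-v)$. Hence $\cH(G)$ is free abelian.

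The same sequence shows that $\cH(G)$ is generated by the classes $cz_\alpha$ with $c\in\cH_0(X_\alpha)$ or $c\in\cH_1(X_\alpha)$. Here $z_\alpha\in P(G-X_\alpha)$, and $c\in P(X_\alpha)$ by Theorem~\ref{thm:first}. Therefore $\cH(G)=P(G)$. The summand with label set $\mathbf n$ and degree $q$ gives the theorem.
\end{proof}

\section{Configurations in general graphs}\label{sec:general}

It remains to prove Theorem~\ref{thm:first}. We begin with a standard fact.

\begin{lem}\label{lem:connected}
If $X$ is a connected graph with an essential vertex $v$, then $\Conf_S(X)$ is path connected.
\end{lem}
\begin{proof}
We may assume that $v$ is unoccupied. Move the particles along shortest paths into a small star around $v$. Do this in order of increasing distance from $v$, stopping each particle slightly farther from $v$ than the previous one. Then empty the first arm of the star and refill it in a prescribed order. Any particles blocking the one needed next can be moved to a third arm.
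\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We show that $\cH_1(X)\subset P(X)$ for every graph $X$. Ignore vertices of valence two, and call an edge \emph{inner} if both of its ends are essential vertices, possibly the same one. We use induction on the number of inner edges. By the K\"unneth theorem in degree one, we may assume that $X$ is connected.

If there is no inner edge, then $X$ is an interval, a circle or a star, possibly with open ends. Every class is supported in a compact graph of the same kind, so every $1$-class is basic.

Otherwise let $p$ be an interior point of an inner edge, and consider the part
\[
  \cH_1(X-p)\to\cH_1(X)\xrightarrow{\delta}D\otimes\cH_0(X-p)\xrightarrow{\partial}\cH_0(X-p)
\]
of \eqref{eq:les}. The induction hypothesis applies to $X-p$. So it suffices to show that every element of $\ker\partial$ is the image under $\delta$ of a class in $P(X)$. Each component of $X-p$ contains an essential vertex. By Lemma~\ref{lem:connected}, a path component of $\Conf_S(X-p)$ is therefore determined by which particles lie in which component of $X-p$.

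\textbf{If $p$ separates $X$,} embed $\HH$ in $X$ with the given inner edge as its middle edge. The description of path components applies to $\HH-p$ as well, so $\cH_0(\HH-p)\to\cH_0(X-p)$ is an isomorphism. By naturality, $\HH$ and $X$ have the same map $\partial$ in this degree. Exactness of \eqref{eq:les} for $\HH$ shows that $\cH_1(\HH)$ maps onto $\ker\partial$.

\textbf{If $p$ does not separate $X$,} then it lies on an embedded circle $C$. This circle passes through an essential vertex, so $X-C$ contains an interval $J$. The part of $D\otimes\cH_0(X-p)$ with label set $S$ is
\[
  \bigoplus_{i\in S}H_1(X,X-p)\otimes H_0(\Conf_{S-i}(X-p))\cong\bigoplus_{i\in S}\Int .
\]
The fundamental class of $C$ maps to a generator of $H_1(X,X-p)$. Hence a generator of the $i$-th summand is the image under $\delta$ of the product of basic classes in which particle $i$ runs once around $C$ while the other particles rest in $J$.
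\end{proof}

\begin{rem}
Section 3 of \cite{CL} also allows vertices of valence one to be \emph{sinks}, at which particles may collide. In that setting an $\HH$-graph may have a pair of leaves collapsed to a sink. Our proof covers this variant with the following changes.

Lemma~\ref{lem:excision} is unchanged at points that are not sinks. In Section~\ref{sec:trees}, choose $v$ not to be a sink, subdividing an edge in the unrooted case if necessary. The only new case is a rooted tree $T$ whose single vertex is a sink. Its configuration spaces are contractible, so $(T,1)$ is a block decomposition.

In Section~\ref{sec:general}, count sinks as essential vertices. Lemma~\ref{lem:connected} still holds, because all particles can be moved into a sink. The one new connected graph without inner edges is an interval with one sink, for which $\cH_1=0$. An inner edge ending in a sink separates the graph, and we replace the embedding of $\HH$ by the map that collapses the corresponding pair of leaves to the sink.
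\end{rem}

\end{document}
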